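\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\newcommand{\spn}{\mathsf{span}}
\newcommand{\ct}{/\!\!/}
\newcommand{\rs}{\upharpoonright}
\newcommand{\sd}{\mathbin{\vartriangle}}
\newcommand{\FF}{\mathfrak{F}\oplus\mathfrak{F}^{*}}

\title[A short proof of the countable Packing/Covering Theorem]
{A short proof of the Packing/Covering Theorem for countable matroids
with finitary and cofinitary components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jo\'o proved the Packing/Covering Conjecture of Bowler and Carmesin, and
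the corresponding intersection theorem, for countable matroids that are
direct sums of a finitary and a cofinitary matroid. His proof develops
`mixed' augmenting paths, which follow circuits in one summand and
cocircuits in the other. We show that a single matroid union removes the
cofinitary summand, and we settle the remaining finitary problem by using
one lemma on ordinary augmenting paths twice. Beyond basic matroid theory,
the proof relies only on the union theorem for finite matroids.
\end{abstract}

\maketitle

\section{Introduction}

A theory of infinite matroids with duality, asked for by Rado \cite{Rado},
was provided by Bruhn, Diestel, Kriesell, Pendavingh and Wollan
\cite{BDKPW}, whose axioms describe the B-matroids of Higgs \cite{Higgs}.
In this theory a \emph{matroid} is a pair $M=(E,\mathcal{I})$, where the
family $\mathcal{I}\subseteq\mathcal{P}(E)$ of \emph{independent} sets
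has the following properties:
\begin{enumerate}[label=(\arabic*)]
\item $\mathcal{I}$ is non-empty and closed under taking subsets;
\item a non-maximal member of $\mathcal{I}$ can be enlarged within
$\mathcal{I}$ by an element of any given maximal member;
\item for each $X\subseteq E$, every independent subset of $X$ lies in a
maximal one.
\end{enumerate}
A matroid is \emph{finitary} if its circuits are finite, and
\emph{cofinitary} if its dual is finitary. We write $\FF$ for the class of
direct sums of a finitary and a cofinitary matroid.

Let $(M_i: i\in\Theta)$ be a family of matroids on $E$. A \emph{packing}
consists of pairwise disjoint sets, one spanning set for each $M_i$. A
\emph{covering} consists of sets with union $E$, one independent set for
each $M_i$. As an infinite form of the Matroid Partition Theorem of Edmonds
and Fulkerson \cite{EF}, Bowler and Carmesin \cite{BC} conjectured that $E$
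always splits into a part that can be packed and a part that can be
covered. A recent preprint \cite{OAI} gives a countable counterexample, so
the matroids have to be restricted. Our aim is a short proof of the
following positive result.

\begin{thm}[Jo\'o, \cite{JooPC}]\label{t:PC}
Let $E$ be countable and let $(M_i: i\in\Theta)$ be any family of matroids
on $E$ from $\FF$. Then $E$ has a partition $E_p\sqcup E_c$ for which
$(M_i\rs E_p: i\in\Theta)$ has a packing and $(M_i.E_c: i\in\Theta)$ has a
covering.
\end{thm}

The problem is best approached through matroid intersection. A pair $(M,N)$
of matroids on $E$ has the \emph{Intersection property} if there are a
common independent set $I$ and a partition $E=W\sqcup T$ with
\[
W\subseteq\spn_M(I\cap W)\quad\text{and}\quad T\subseteq\spn_N(I\cap T).
\]
We call $(I,W,T)$ a \emph{witness}. Nash-Williams conjectured that every
pair of finitary matroids has a witness. After a partial result of Aharoni
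and Ziv \cite{AZ}, Jo\'o \cite{JooMI} proved this for countable
$E$.\footnote{The preprints \cite{Alam} and \cite{vdZ} announce the
Intersection property for all finitary matroids and for all matroids,
respectively. We have not verified the first claim, the second conflicts
with \cite{OAI}, and we use neither.} Aigner-Horev, Carmesin and Fr\"ohlich
\cite{ACF} treated pairs of a finitary and a cofinitary matroid. The second
main result of \cite{JooPC} allows both kinds of component in both
matroids.

\begin{thm}[Jo\'o, \cite{JooPC}]\label{t:MI}
Any two matroids from $\FF$ on the same countable set have the Intersection
property.
\end{thm}

We say that a matroid has \emph{countable rank} if all its independent sets
are countable. Both theorems will be derived from the next one, whose
ground set may be uncountable.

\begin{thm}\label{t:main}
Let $M\in\FF$ and let $N$ be a finitary matroid of countable rank on the
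same set. Then $(M,N)$ has the Intersection property.
\end{thm}

The proof in \cite{JooPC} carries a cofinitary summand through the whole
argument of \cite{JooMI}. Our main point is that this is unnecessary. If
$M_1$ is the cofinitary summand of $M$ and $E_1$ is its ground set, then
\[
(N\vee M_1^{*})/E_1
\]
is a \emph{finitary} matroid, and it suffices to intersect it with the
finitary summand of $M$ (Lemma~\ref{l:absorb}). This disposes of the mixed
augmenting paths, the dually safe sets, the ultrafilter limit and the
appeal to the intersection theorem of \cite{ACF}. When $M=M_1$, this step
is the familiar derivation of intersection from union, which is also the
route taken in \cite{ACF}.

For two finitary matroids we keep the strategy of \cite{JooMI}. The notions
that we call loose pairs and nice sets, the extension of an augmented nice
set by a maximal wave, the choice of augmenting paths by priority and the
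stabilisation of reachable sets are all due to Jo\'o. Waves in matroids go
back to \cite{AZ}. We shorten this part in four ways.
\begin{itemize}
\item The key-lemma is stated for any family closed under augmentation. One
application shows that the nice sets form such a family, and a second one
exploits this.
\item A wave is identified with its base, and contracted edges are kept as
loops. Then neither unions of waves nor lemmas comparing the common bases
of different minors are needed.
\item Arcs are shown to survive an augmentation by a comparison of spans,
in place of an induction with circuit elimination.
\item Only the rank of $N$ has to be countable, so uncountable index sets
$\Theta$ need no separate treatment.
\end{itemize}

Section~\ref{s:notation} fixes the notation, and Section~\ref{s:prelim}
collects what we need about unions, augmenting paths and waves. In
Section~\ref{s:red} the three theorems are reduced to the key-lemma, which
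is proved in Section~\ref{s:key}.

\section{Notation and basic facts}\label{s:notation}

The facts in this section are standard; see \cite{BDKPW}. Elements of the
ground set are called \emph{edges}. We write $M^{*}$ for the dual,
$M\rs X$ for the restriction to $X$, $M/X$ for the contraction of $X$, and
$M.X:=M/(E\setminus X)$. The closure operator is $\spn_M$, and $r_M(X)$ is
the rank of a finite set $X$. If $I$ is independent and
$x\in\spn_M(I)\setminus I$, then $C_M(x,I)$ is the unique circuit in $I+x$.
For each $a\in C_M(x,I)-x$, the set $I-a+x$ is independent and has the same
span as $I$.

In a finitary matroid, a set is independent as soon as its finite subsets
are, and an edge spanned by a set is spanned by a finite subset of it.
Conversely, a set family of finite character that induces a matroid on
every finite set is a finitary matroid. Minors of finitary matroids are
finitary.

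Let $\boldsymbol{M\ct X}$ be the matroid on $E$ obtained from $M/X$ by
putting back the edges of $X$ as loops. Thus
\[
\spn_{M\ct X}(Y)=\spn_M(X\cup Y),\qquad (M\ct X)\ct Y=M\ct(X\cup Y).
\]
This operation preserves being finitary and having countable rank. We say
that $Y$ is \emph{$M$-independent over $X$} if it is independent in
$M\ct X$, that is, if no $y\in Y$ is spanned by $X\cup(Y-y)$. The following
rules will be used without comment.
\begin{itemize}
\item If $Y$ is independent over $X$, then it is independent over every
subset of $\spn_M(X)$.
\item For disjoint $Y$ and $Z$, the set $Y\cup Z$ is independent over $X$
if and only if $Z$ is independent over $X$ and $Y$ is independent over
$X\cup Z$.
\end{itemize}
Since $(M\rs X)^{*}=M^{*}.X$, for $S\subseteq X\subseteq E$ we have
\begin{equation}\label{e:dual}
S\text{ spans }X\text{ in }M\iff
X\setminus S\text{ is }M^{*}\text{-independent over }E\setminus X.
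\end{equation}

Now let $M$ and $N$ be finitary matroids on $E$. A \emph{wave} of $(M,N)$
is an $M$-independent set $B$ that is $N$-independent over
$E\setminus\spn_M(B)$. (In \cite{JooMI,JooPC} the set $\spn_M(B)$ would be
called a wave.) The pair $(M,N)$ is \emph{loose} if $\varnothing$ is its
only wave and the non-loops of $M$ span $N$. A common independent set $I$
is \emph{nice} if $(M\ct I,N\ct I)$ is loose. These two notions correspond
to $\mathsf{cond}^{+}$ and to the nice feasible sets of \cite{JooMI,JooPC}.

\section{Preliminary lemmas and preparation}\label{s:prelim}

\subsection{Classical results}

For matroids $N$ and $L$ on $E$, let $\boldsymbol{N\vee L}$ be the family
of those sets that split into an $N$-independent and an $L$-independent
part. The following theorem is the only one that we quote without proof.

\begin{thm}[Matroid union, \cite{EF,NW}]\label{t:union}
If $E$ is finite, then $N\vee L$ is a matroid, and a set $X$ is independent
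in it if and only if $|Y|\le r_N(Y)+r_L(Y)$ for all $Y\subseteq X$.
\end{thm}

Its extension to finitary matroids is also well known; see \cite{PP,ACF}.

\begin{cor}\label{c:union}
If $N$ and $L$ are finitary, then $N\vee L$ is a finitary matroid, and each
of its circuits $C$ satisfies $r_N(C)+r_L(C)<|C|$.
\end{cor}
\begin{proof}
Suppose that all finite subsets of $X$ belong to $N\vee L$. By the
compactness of $\{0,1\}^{X}$, there is an $A\subseteq X$ such that, for
every finite $F\subseteq X$, the set $F\cap A$ is $N$-independent and
$F\setminus A$ is $L$-independent. Then $A$ and $X\setminus A$ show that
$X$ belongs to $N\vee L$. So $N\vee L$ has finite character, and it is a
finitary matroid by Theorem~\ref{t:union}. Some subset of a circuit $C$
violates the inequality of that theorem. This subset is dependent, hence
equal to $C$.
\end{proof}

Let $I$ be a common independent set of $M$ and $N$. Edmonds' digraph
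$\boldsymbol{D(I)}$ has vertex set $E$. For $a\in I$ and
$x\in E\setminus I$, it contains
\begin{itemize}
\item the arc $xa$ if $x\in\spn_M(I)$ and $a\in C_M(x,I)$;
\item the arc $ax$ if $x\in\spn_N(I)$ and $a\in C_N(x,I)$.
\end{itemize}
The edges outside $\spn_N(I)$ are its \emph{entries}, and those outside
$\spn_M(I)$ are its \emph{exits}. An \emph{augmenting path} for $I$ is a
shortest directed $y$--$z$ path, where $y$ is an entry and $z$ is an exit
(possibly $y=z$). We identify it with its vertex set.

\begin{lem}[Edmonds, \cite{Edm}]\label{l:aug}
If $P$ is an augmenting path for $I$ from $y$ to $z$, then the symmetric
difference $I\sd P$ is a common independent set with
\[
\spn_M(I\sd P)=\spn_M(I+z),\qquad \spn_N(I\sd P)=\spn_N(I+y).
\]
\end{lem}
\begin{proof}
Let $P=x_0a_1x_1\dots a_kx_k$. In $M$, start from the independent set $I+z$
and replace $a_j$ by $x_{j-1}$ for $j=k,\dots,1$. As $P$ has no shortcut,
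$C_M(x_{j-1},I)$ contains $a_j$ but none of the edges removed earlier.
Hence every step preserves independence and span. In $N$, start from $I+y$
and replace $a_j$ by $x_j$ for $j=1,\dots,k$, using $C_N(x_j,I)$ in the
same way.
\end{proof}

\subsection{Basic facts about waves}

Let $M$ and $N$ be finitary matroids on $E$. The following is immediate
from the definitions.

\begin{obs}\label{o:contract}
Every wave of $(M,N\ct X)$ is a wave of $(M,N)$. Hence if $(M,N)$ is loose,
then so is $(M,N\ct X)$.
\end{obs}

\begin{lem}\label{l:max}
There is a $\subseteq$-maximal wave $B$ of $(M,N)$, and for any such $B$
the pair $(M\ct B,N)$ has no non-empty wave.
\end{lem}
\begin{proof}
The empty set is a wave. Let $B$ be the union of a non-empty chain of
waves. Each finite subset of $B$ lies in a member of the chain, so it is
$M$-independent, and it is $N$-independent over $E\setminus\spn_M(B)$.
Since the matroids are finitary, $B$ is a wave. Thus Zorn's lemma applies.

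Now let $B$ be a maximal wave, let $B'$ be a wave of $(M\ct B,N)$, and put
$T:=E\setminus\spn_M(B\cup B')$. Then $B\cup B'$ is $M$-independent.
In $N$, the set $B'$ is independent over $T$, and $B$ is independent over
$T\cup B'\subseteq E\setminus\spn_M(B)$. Therefore $B\cup B'$ is a wave of
$(M,N)$. As $B'$ is disjoint from $B$, it is empty.
\end{proof}

\section{Reductions}\label{s:red}

\subsection{Matroid intersection with a finitary
\texorpdfstring{$N$}{N}}

The first reduction is due to Bowler and Carmesin \cite{BC}; compare
\cite[Section 4.1]{JooPC}.

\begin{lem}\label{l:BC}
Theorem~\ref{t:main} implies Theorems~\ref{t:PC} and~\ref{t:MI}.
\end{lem}
\begin{proof}
Let $(M_i: i\in\Theta)$ be as in Theorem~\ref{t:PC}. Place a copy of $M_i$
on $E\times\{i\}$, and let $M\in\FF$ be the direct sum of these copies. Let
a subset of $E\times\Theta$ be $N$-independent if it meets each row
$\{e\}\times\Theta$ at most once. Then $N$ is finitary and has countable
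rank, so $(M,N)$ has a witness $(I,W,T)$. The sets
$J_i:=\{e:(e,i)\in I\}$ are pairwise disjoint, and $J_i$ is
$M_i$-independent.

Let $E_c$ consist of the edges whose row meets $I\cap T$, and let
$E_p:=E\setminus E_c$. Since $I\cap T$ spans $T$ in $N$, we have
$E_p\times\Theta\subseteq W$. Since $I$ is $N$-independent, we have
$I\cap W\subseteq E_p\times\Theta$. Thus $J_i\cap E_p$ spans $E_p$ in
$M_i$, and these sets form the packing. It follows that $J_i\cap E_c$ is
$M_i$-independent over $E_p$. These sets have union $E_c$, so they form the
covering.

For $M$ and $N$ as in Theorem~\ref{t:MI}, apply Theorem~\ref{t:PC} to
$(M,N^{*})$. Let $(S,S')$ be the packing on $E_p$ and $(R,R')$ the covering
on $E_c$. By \eqref{e:dual}, the set $S\subseteq E_p\setminus S'$ is
$N$-independent over $E_c$, and $R\supseteq E_c\setminus R'$ spans $E_c$ in
$N$. Choose a base $I_M\subseteq S$ of $M\rs E_p$ and a base
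$I_N\subseteq R$ of $N\rs E_c$. Then $I_M$ is $N$-independent over $I_N$,
and $I_N$ is $M$-independent over $I_M$. So $(I_M\cup I_N,E_p,E_c)$ is a
witness.
\end{proof}

\subsection{Removing the cofinitary part of \texorpdfstring{$M$}{M}}

\begin{lem}\label{l:absorb}
Theorem~\ref{t:main} follows from its special case in which $M$ is
finitary.
\end{lem}
\begin{proof}
Write $M=M_0\oplus M_1$, where $M_0$ is finitary on $E_0$ and $M_1$ is
cofinitary on $E_1$. Let $L$ be $M_1^{*}$ with the edges of $E_0$ added as
loops. By Corollary~\ref{c:union},
\[
U:=N\vee L\qquad\text{and}\qquad N_0:=U/E_1
\]
are finitary matroids. An $N_0$-independent set is $U$-independent and
consists of $L$-loops, so it is $N$-independent. Hence $N_0$ has countable
rank, and the special case provides a witness $(I_0,W_0,T_0)$ for
$(M_0,N_0)$. We extend it to a witness for $(M,N)$.

Fix a base $H$ of $U\rs E_1$. Then $H\cup I_0$ is $U$-independent, so
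$H\cup I_0=A\sqcup A'$ with $A$ independent in $N$ and $A'$ independent in
$L$. Note that $A'\subseteq E_1$ and $A\cap E_0=I_0$. Every
$x\in(E_1\setminus H)\cup(T_0\setminus I_0)$ is spanned by
$H\cup(I_0\cap T_0)$ in $U$. So it lies in a $U$-circuit $C_x$ with
$C_x-x\subseteq H\cup(I_0\cap T_0)$. By Corollary~\ref{c:union},
\[
r_N(C_x)+r_L(C_x)\le|C_x|-1=|A\cap C_x|+|A'\cap C_x|.
\]
Therefore $A\cap C_x$ spans $C_x$ in $N$, and $A'\cap C_x$ spans $C_x$ in
$L$. Put
\[
T:=T_0\cup\bigcup_x C_x,\qquad T_1:=T\cap E_1,\qquad W_1:=E_1\setminus T.
\]
Then $T\cap E_0=T_0$ and $W_1\subseteq H\subseteq A\cup A'$. Every edge of
$T$ lies in $I_0$ or in some $C_x$, so
\begin{enumerate}[label=(\alph*)]
\item\label{i:a} $A\cap T$ spans $T$ in $N$;
\item\label{i:b} $A'\cap T_1$ spans $T_1$ in $M_1^{*}$.
\end{enumerate}

By \ref{i:b} and \eqref{e:dual}, the set $A\cap T_1$ is $M_1$-independent
over $W_1$. By \ref{i:b} and the independence of $A'$, the set
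$W_1\setminus A=A'\cap W_1$ is $M_1^{*}$-independent over $T_1$. So
$A\cap W_1$ spans $W_1$ in $M_1$, again by \eqref{e:dual}. Choose a base
$B\subseteq A\cap W_1$ of $M_1\rs W_1$ and let
\[
I:=I_0\cup(A\cap T_1)\cup B.
\]
This set is $M$-independent, and it is $N$-independent as a subset of $A$.
The set $I\cap T=A\cap T$ spans $T$ in $N$ by \ref{i:a}, while
$I\setminus T=(I_0\cap W_0)\cup B$ spans $W_0\cup W_1$ in $M$. Thus
$(I,W_0\cup W_1,T)$ is a witness.
\end{proof}

\subsection{Finding an \texorpdfstring{$M$}{M}-independent base of
\texorpdfstring{$N$}{N}}

From here on, $(M,N)$ denotes an arbitrary pair of finitary matroids on a
set $E$ in which $N$ has countable rank. The next reduction follows Aharoni
and Ziv \cite{AZ}.

\begin{claim}\label{c:base}
If $(M,N)$ is loose, then some base of $N$ is $M$-independent.
\end{claim}

\begin{lem}\label{l:base}
Claim~\ref{c:base} implies Theorem~\ref{t:main}.
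\end{lem}
\begin{proof}
By Lemma~\ref{l:absorb} it suffices to find a witness for a pair $(M,N)$ as
above. Take a maximal wave $B$, and let $W:=\spn_M(B)$ and
$T:=E\setminus W$. Every wave of $(M/W,N\rs T)$ is a wave of $(M\ct B,N)$,
so it is empty by Lemma~\ref{l:max}. As $M/W$ has no loops, the pair
$(M/W,N\rs T)$ is loose. Claim~\ref{c:base} yields a base $B'$ of $N\rs T$
that is $M$-independent over $W$. Since $B$ is $N$-independent over $T$,
the triple $(B\cup B',W,T)$ is a witness.
\end{proof}

\subsection{Reduction to a key-lemma}

A family $\mathcal{G}$ of common independent sets is \emph{closed under
augmentation} if, for every $I\in\mathcal{G}$ and every augmenting path $P$
for $I$, some member of $\mathcal{G}$ includes $I\sd P$.

\begin{lem}[key-lemma]\label{l:key}
Let $(M,N)$ be loose, and let $\mathcal{G}\neq\varnothing$ be closed under
augmentation. Then every edge is spanned in $N$ by some member of
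$\mathcal{G}$.
\end{lem}

We assume this for the rest of the section. Its proof in
Section~\ref{s:key} uses no earlier result other than Lemma~\ref{l:aug}.

\begin{lem}\label{l:nice}
The family of nice sets is closed under augmentation.
\end{lem}
\begin{proof}
Let $I$ be nice, let $P$ be an augmenting path for $I$ ending at $z$, and
put $J:=I\sd P$. Take a maximal wave $B$ of $(M\ct J,N\ct J)$. We show that
the common independent set $K:=J\cup B$ is nice. By Lemma~\ref{l:max} and
Observation~\ref{o:contract}, the pair $(M\ct K,N\ct K)$ has no non-empty
wave. The set of non-loops of $M\ct K$ is $T:=E\setminus\spn_M(K)$, so it
remains to prove that $K\cup T$ spans $N$.

The pair $(M',N'):=(M\ct I,N\ct(I\cup T))$ is loose by
Observation~\ref{o:contract}. By Lemma~\ref{l:aug}, the set $J$ spans $I$
in both $M$ and $N$, so $B$ is a common independent set of $M'$ and $N'$.
The same lemma gives $\spn_{M'}(B+z)=E\setminus T$.

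Suppose that $B$ has an augmenting path $Q$ with respect to $(M',N')$,
ending at $w$, say. Then $w$ belongs to the $N'$-independent set $B\sd Q$,
so $w\notin T$. Thus $w\in\spn_{M'}(B+z)\setminus\spn_{M'}(B)$, and
Lemma~\ref{l:aug} together with the exchange property yields
\[
\spn_{M'}(B\sd Q)=\spn_{M'}(B+w)=\spn_{M'}(B+z)=E\setminus T.
\]
Since $N'\ct T=N'$, this makes $B\sd Q$ a non-empty wave of the loose pair
$(M',N')$, a contradiction.

Hence the family $\{B\}$ is vacuously closed under augmentation with
respect to $(M',N')$. By the key-lemma $B$ spans $N'$. In other words,
$I\cup T\cup B$ spans $N$, and then so does $K\cup T$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:base}]
Let $I$ be nice and $e\in E$. Apply Lemmas~\ref{l:key} and~\ref{l:nice} to
the loose pair $(M\ct I,N\ct I)$ and the family of its nice sets, which
contains $\varnothing$. We obtain a nice set $J$ of this pair with
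$e\in\spn_N(I\cup J)$. By definition, $I\cup J$ is nice for $(M,N)$.

Starting from $\varnothing$, repeat this step for the countably many
elements $e$ of a base of $N$. The result is an increasing sequence of nice
sets. Its union spans $N$, and it is independent in both matroids because
they are finitary.
\end{proof}

\section{Proof of the key-lemma}\label{s:key}

We augment repeatedly and show that the edges reachable from those that are
never spanned give rise to a wave.

\begin{proof}[Proof of Lemma~\ref{l:key}]
List a base of $N$ as a finite or infinite sequence $b_1,b_2,\dots$. The
\emph{level} of an edge $x$ is the least $k\ge 0$ with
$x\in\spn_N(\{b_1,\dots,b_k\})$.

Pick any $I_0\in\mathcal{G}$, and suppose that $I_n\in\mathcal{G}$ has been
defined. An entry of $D(I_n)$ is \emph{active at step $n$} if an exit can
be reached from it in $D(I_n)$. If there is no active entry, let
$I_{n+1}:=I_n$. Otherwise choose an active entry $y_n$ of least level, an
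augmenting path $P_n$ starting at $y_n$, and an $I_{n+1}\in\mathcal{G}$
that includes $I_n\sd P_n$.

By Lemma~\ref{l:aug} the sets $\spn_N(I_n)$ increase. Let $S$ be their
union. As $N$ is finitary, $\spn_N(S)=S$, so it is enough to prove that $S$
spans $N$.

We have $y_n\in\spn_N(I_{n+1})\setminus\spn_N(I_n)$, so the edges $y_n$ are
distinct and form an $N$-independent set. Hence at most $k$ of them have
level at most $k$. By the choice of $y_n$, an edge of level $k$ is
therefore active at no more than $k$ steps. It follows that the increasing
sets
\[
X_n:=\{x\in E\setminus S: x\text{ is not active at any step }m\ge n\}
\]
have union $E\setminus S$. Let $R_n\supseteq X_n$ be the set of edges
reachable from $X_n$ in $D(I_n)$. The members of $X_n$ are entries that are
not active, so $R_n$ contains no exit. Since no arc of $D(I_n)$ leaves
$R_n$, we obtain
\begin{align}
R_n&\subseteq\spn_M(I_n\cap R_n),\label{e:M}\\
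\spn_N(I_n)\setminus R_n&\subseteq\spn_N(I_n\setminus R_n).\label{e:N}
\end{align}

\begin{claim}\label{c:stable}
For every $n$ we have $I_{n+1}\cap R_n=I_n\cap R_n$ and
$R_n\subseteq R_{n+1}$.
\end{claim}
\begin{proof}
We may assume that $P_n$ is defined. Write $I,R,P,y$ for $I_n,R_n,P_n,y_n$,
and let $J:=I\sd P$. An exit is reachable from every vertex of $P$, so
$P\cap R=\varnothing$ and $I\cap R\subseteq J\subseteq I_{n+1}$. By
\eqref{e:M}, the $M$-independent set $I_{n+1}$ contains no further edge of
$R$. This proves the first assertion.

Since $X_n\subseteq X_{n+1}$, the second one follows if each arc of $D(I)$
inside $R$ is also an arc of $D(I_{n+1})$. Let $a\in I\cap R$ and
$x\in R\setminus I$ be the ends of such an arc. We already know that
$a\in I_{n+1}$ and $x\notin I_{n+1}$.

If the arc is $xa$, then $C_M(x,I)-x\subseteq I\cap R\subseteq I_{n+1}$, so
$a\in C_M(x,I)=C_M(x,I_{n+1})$.

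Suppose that the arc is $ax$. The set $P-y$ lies in $\spn_N(I)\setminus R$,
and hence in $\spn_N(I-a)$ by \eqref{e:N}. Therefore
\[
\spn_N(J-a)\subseteq\spn_N(I+y-a).
\]
The right side does not contain $x$, because $I+y$ is $N$-independent and
$a\in C_N(x,I)=C_N(x,I+y)$. On the other hand,
$x\in\spn_N(I)\subseteq\spn_N(J)$. Thus
$a\in C_N(x,J)=C_N(x,I_{n+1})$.
\end{proof}

By Claim~\ref{c:stable}, both
\[
W:=\bigcup_n R_n\qquad\text{and}\qquad B:=\bigcup_n(I_n\cap R_n)
\]
are increasing unions. In particular $B$ is $M$-independent. We have
$W\subseteq\spn_M(B)$ by \eqref{e:M}, and $E\setminus W\subseteq S$ because
$X_n\subseteq R_n$. Consider finite sets $B'\subseteq B$ and
$F\subseteq E\setminus W$. For all large $n$ we have
$F\subseteq\spn_N(I_n)$, and then, using \eqref{e:N},
\[
B'\subseteq I_n\cap R_n\qquad\text{and}\qquad
F\subseteq\spn_N(I_n\setminus R_n).
\]
Since $I_n$ is $N$-independent, $B'$ is $N$-independent over $F$. As $N$ is
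finitary, it follows that $B$ is $N$-independent over $E\setminus W$, and
hence over its subset $E\setminus\spn_M(B)$.

So $B$ is a wave, and looseness forces $B=\varnothing$. Then $W$ consists
of $M$-loops, which means that $S\supseteq E\setminus W$ contains every
non-loop of $M$. Using looseness once more, we conclude that $S$ spans $N$.
\end{proof}

This completes the proof of Claim~\ref{c:base}. Theorem~\ref{t:main}
follows by Lemma~\ref{l:base}, and Theorems~\ref{t:PC} and~\ref{t:MI}
follow by Lemma~\ref{l:BC}.

\begin{thebibliography}{99}

\bibitem{AZ}
R.~Aharoni and R.~Ziv, \emph{The intersection of two infinite matroids},
J. London Math. Soc. (2) \textbf{58} (1998), 513--525.

\bibitem{ACF}
E.~Aigner-Horev, J.~Carmesin and J.-O.~Fr\"ohlich, \emph{On the
intersection of infinite matroids}, Discrete Math. \textbf{341} (2018),
1582--1596.

\bibitem{Alam}
I.~Alam, \emph{Matroid intersection and packing/covering conjectures are
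true in the class of finitary matroids}, arXiv:2501.04321 (2025).

\bibitem{BC}
N.~Bowler and J.~Carmesin, \emph{Matroid intersection, base packing and
base covering for infinite matroids}, Combinatorica \textbf{35} (2015),
153--180.

\bibitem{BDKPW}
H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan,
\emph{Axioms for infinite matroids}, Adv. Math. \textbf{239} (2013),
18--46.

\bibitem{Edm}
J.~Edmonds, \emph{Matroid intersection}, Ann. Discrete Math. \textbf{4}
(1979), 39--49.

\bibitem{EF}
J.~Edmonds and D.~R.~Fulkerson, \emph{Transversals and matroid partition},
J. Res. Nat. Bur. Standards \textbf{69B} (1965), 147--153.

\bibitem{Higgs}
D.~A.~Higgs, \emph{Matroids and duality}, Colloq. Math. \textbf{20} (1969),
215--220.

\bibitem{JooMI}
A.~Jo\'o, \emph{Proof of Nash-Williams' Intersection Conjecture for
countable matroids}, Adv. Math. \textbf{380} (2021), 107608;
arXiv:1912.13253.

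\bibitem{JooPC}
A.~Jo\'o, \emph{On the Packing/Covering Conjecture of infinite matroids},
arXiv:2103.14881 (2021).

\bibitem{NW}
C.~St.~J.~A.~Nash-Williams, \emph{An application of matroids to graph
theory}, Theory of Graphs (Rome, 1966), Dunod, Paris, 1967, 263--265.

\bibitem{OAI}
OpenAI, \emph{A counterexample to the infinite matroid packing/covering
conjecture}, preprint, September 2026,
\url{https://github.com/openai/math}.

\bibitem{PP}
J.~S.~Pym and H.~Perfect, \emph{Submodular functions and independence
structures}, J. Math. Anal. Appl. \textbf{30} (1970), 1--31.

\bibitem{Rado}
R.~Rado, \emph{Abstract linear dependence}, Colloq. Math. \textbf{14}
(1966), 257--264.

\bibitem{vdZ}
D.~van der Zypen, \emph{The matroid intersection conjecture},
arXiv:2607.08802 (2026).

\end{thebibliography}

\end{document}
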